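\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\redb}{\mathscr{F}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tang}{Tan}

\begin{document}

\title[Blow-ups of fractional Caccioppoli sets]{Blow-ups of fractional Caccioppoli sets:\\ a short proof of existence and rigidity}
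\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Comi and Stefani on the existence and rigidity of blow-ups of sets with locally finite fractional Caccioppoli $\alpha$-perimeter. The definition of the fractional variation is tested against one radial bump function. This yields both a decay estimate and a local mollification estimate, with no need for fractional Leibniz rules, integration by parts on balls or an inversion formula. In a separate final section, we use the same two estimates to show that the blow-up is unique at every point of the fractional reduced boundary, and that it is the empty set, the whole space or a half-space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional variation}

Let $n\ge1$ and $\alpha\in(0,1)$. The \emph{fractional gradient} of $f\in C^\infty_c(\R^n)$ is
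\begin{equation}\label{eq:grad}
\nabla^\alpha f(x):=\mu_{n,\alpha}\int_{\R^n}\frac{z\,(f(x+z)-f(x))}{|z|^{n+\alpha+1}}\,dz,
\end{equation}
where the value of the constant $\mu_{n,\alpha}>0$ is irrelevant here; see~\cite{SS15,S20} for background. The \emph{fractional divergence} of a test field $\Phi$ is $\diverg^\alpha\Phi:=\sum_i(\nabla^\alpha\Phi_i)_i$.

Comi and Stefani~\cite{CS19} used these operators to build a fractional version of De~Giorgi's theory of perimeter. A function $u\in L^\infty(\R^n)$ has \emph{locally finite fractional variation} if, for each $R>0$, the integrals $\int u\diverg^\alpha\Phi\,dx$ are bounded over all $\Phi\in C^\infty_c(B_R;\R^n)$ with $|\Phi|\le1$. By Riesz's Representation Theorem, this means that there is an $\R^n$-valued Radon measure $D^\alpha u$ such that
\begin{equation}\label{eq:def}
\int_{\R^n}u\,\nabla^\alpha f\,dx=-\int_{\R^n}f\,dD^\alpha u
\qquad\text{for all } f\in C^\infty_c(\R^n).
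\end{equation}
When $u=\chi_E$, the set $E$ is said to have \emph{locally finite fractional Caccioppoli $\alpha$-perimeter}. For brevity, we call it a \emph{fractional Caccioppoli set}. Its \emph{fractional reduced boundary} $\redb^\alpha E$ consists of the points $x\in\supp|D^\alpha\chi_E|$ at which
\begin{equation}\label{eq:normal}
\nu^\alpha_E(x):=\lim_{r\to0}\frac{D^\alpha\chi_E(B_r(x))}{|D^\alpha\chi_E|(B_r(x))}
\end{equation}
exists and is a unit vector.

\subsection{The fractional Blow-up Theorem}

Set $E_{x,r}:=(E-x)/r$, and let $\tang(E,x)$ be the family of all $L^1_\loc(\R^n)$-limits of sequences $E_{x,r_k}$ with $r_k\to0$. De~Giorgi's theorem says that, at a point of the reduced boundary of a set of finite perimeter, this family consists of one half-space, see~\cite[Theorem~3.59]{AFP00}. The fractional counterpart below is the main result of~\cite{CS19}, see Theorem~5.8 and Proposition~5.9 there.

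\begin{theorem}[Existence and rigidity of blow-ups]\label{th:main}
Let $E\subset\R^n$ be a fractional Caccioppoli set, let $x\in\redb^\alpha E$ and put $\nu:=\nu^\alpha_E(x)$.
\begin{enumerate}
\item[(i)] Every sequence $r_k\to0$ has a subsequence along which $E_{x,r_k}$ converges in $L^1_\loc(\R^n)$ to a set. In particular, $\tang(E,x)\ne\varnothing$.
\item[(ii)] Every $F\in\tang(E,x)$ is a fractional Caccioppoli set with $D^\alpha\chi_F=\nu\,|D^\alpha\chi_F|$. In particular, $\nu^\alpha_F(y)=\nu$ for all $y\in\redb^\alpha F$.
\end{enumerate}
\end{theorem}

To our knowledge, the original proof is the only one available, and the later papers \cite{CS24,S26} take the theorem as their starting point. That proof has two parts. In the first, a Leibniz rule with a non-local remainder leads to an integration by parts formula on balls, and then to decay estimates for $E$ and for $E\cap B_r(x)$, see~\cite[Lemma~2.7, Theorems~5.2 and~5.3]{CS19}. In the second, the truncated sets are passed to a compactness theorem for functions with finite fractional variation on all of $\R^n$. This theorem depends on approximation by test functions, on \v{S}ilhav\'y's inversion formula and on an estimate for translations, see~\cite[Theorems~3.8, 3.12, 3.16 and Proposition~3.14]{CS19}. Local compactness is reduced to the same global theorem in~\cite[Section~4]{ACFS25}.

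\subsection{A proof with one test function}

Our proof uses none of these results. Compactness requires comparing $u$ with a mollification of $u$. If the mollifier is chosen first, then one has to invert $\nabla^\alpha$, and the resulting kernel is not compactly supported. We choose the test function first. If $\phi$ is a radially decreasing bump, then by symmetry
\[
\nabla^\alpha\phi(x)=-x\,\rho(x)
\]
for a positive integrable function $\rho$, and we take this $\rho$ as the mollifier. The derivative of $\rho_t*u$ with respect to the scale $t$ is $t^\alpha\diverg(\phi_t*D^\alpha u)$. Since $\phi$ has compact support, integration in $t$ gives
\[
\|u-\rho_\eps*u\|_{L^1(B_R)}\le C\eps^\alpha\,|D^\alpha u|(B_{R+\eps}).
\]
This estimate is already local, so no set has to be truncated. The decay of $|D^\alpha\chi_E|$ follows from the same bump, because its superlevel sets are balls, on which~\eqref{eq:normal} can be used.

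Several ideas are borrowed. Integration over scales is the device behind Calder\'on's reproducing formula~\cite{C64}. Deducing compactness from a mollification estimate is classical, see~\cite[Theorem~3.23]{AFP00} and, in the present setting, \cite[Corollary~3.15]{CS19}. Comi, Spector and Stefani~\cite[Section~1.2]{CSS22} test against a rescaled bump when all components of $D^\alpha u$ are non-negative, as a motivation for their decay estimate, and then treat the general case by integration by parts on balls. We observe that the layer-cake formula removes the sign assumption. Finally, once the decay is known, part~(ii) is obtained by the classical argument, much as in~\cite[Proposition~5.9]{CS19} and~\cite[Theorem~1.6]{CS24}.

\subsection{Uniqueness of blow-ups}

Whether blow-ups are unique was asked in~\cite[Section~1.4]{CS19}. By~\cite[Theorem~1.7]{CS24}, a tangent set is, up to a rotation, a product $\R^{n-1}\times M$, and it is trivial or a half-space if $M$ has finite perimeter. Stefani~\cite{S26} weakened this assumption to locally finite perimeter at $|D^\alpha\chi_E|$-almost every point, and left open what happens at every point. The two estimates that prove Theorem~\ref{th:main} also answer these questions.

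\begin{theorem}[Uniqueness of blow-ups]\label{th:unique}
Let $E\subset\R^n$ be a fractional Caccioppoli set and let $x\in\redb^\alpha E$. As $r\to0$, the sets $E_{x,r}$ converge in $L^1_\loc(\R^n)$ to one of
\[
\varnothing,\qquad\R^n,\qquad\{y\in\R^n: y\cdot\nu^\alpha_E(x)>0\}.
\]
\end{theorem}

All three cases occur, since the fractional reduced boundary of a half-space is the whole of $\R^n$, see~\cite[Proposition~1.13]{CS24}.

\subsection{Organisation of the paper}

Section~\ref{sec:mollifier} constructs the mollifier and proves the local estimate. Section~\ref{sec:existence} contains the decay estimate and completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:unique}, which is not needed for Theorem~\ref{th:main}, proves Theorem~\ref{th:unique}.

\section{A mollifier adapted to the fractional gradient}\label{sec:mollifier}

\subsection{General notation}

Balls are open, $B_r:=B_r(0)$, and $|E|$ is the Lebesgue measure of $E$. The letter $C$ denotes positive constants depending only on $n$ and $\alpha$. For a kernel $k$ and $t>0$, we put $k_t(x):=t^{-n}k(x/t)$.

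Let $f\in C^\infty_c(B_R)$. Up to a constant, the integrand in~\eqref{eq:grad} is bounded by the integrable function $\min\{|z|,1\}\,|z|^{-n-\alpha}$, uniformly in $x$, and the same holds for its derivatives in $x$. Moreover, if $|x|\ge2R$, then only $z\in B_R(-x)$ contributes. Hence $\nabla^\alpha f$ is smooth and
\begin{equation}\label{eq:tail}
\partial_i\nabla^\alpha f=\nabla^\alpha\partial_if,
\qquad
\sup_{x\in\R^n}\,(1+|x|)^{n+\alpha}\,|\nabla^\alpha f(x)|<+\infty.
\end{equation}
A change of variables shows that $\nabla^\alpha$ commutes with translations and that $\nabla^\alpha(f_t)=t^{-\alpha}(\nabla^\alpha f)_t$. Therefore, by~\eqref{eq:def}, if $E$ is a fractional Caccioppoli set then so is $E_{x,r}$, with
\begin{equation}\label{eq:scaling}
D^\alpha\chi_{E_{x,r}}(A)=r^{\alpha-n}D^\alpha\chi_E(x+rA)
\qquad\text{for all bounded Borel sets } A.
\end{equation}

\subsection{Construction of the mollifier}

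Let $\phi(x):=c\exp\bigl(-1/(1-|x|^2)\bigr)$ for $|x|<1$ and $\phi(x):=0$ otherwise, where $c>0$ is fixed below. We set
\[
g:=\nabla^\alpha\phi.
\]
By~\eqref{eq:tail}, $g$ and its derivatives are $O((1+|x|)^{-n-\alpha})$, and hence integrable.

\begin{lemma}[The fractional gradient of a bump]\label{lem:kernel}
The field $g$ is odd, and $g(x)=-x\,\rho(x)$ for a radial function $\rho\in C^\infty(\R^n\setminus\{0\})$ such that $0<\rho(x)\le Cc\,(1+|x|)^{-n-\alpha}$.
\end{lemma}

\begin{proof}
Since $\phi$ is radial, $g(Qx)=Qg(x)$ for every orthogonal map $Q$. Taking $Q=-\mathrm{Id}$ shows that $g$ is odd. Taking the map that fixes $x\neq0$ and reverses $x^\perp$ shows that $g(x)$ is parallel to $x$. So $g(x)=-x\,\rho(x)$ with $\rho(x):=-x\cdot g(x)/|x|^2$, which is radial. The upper bound follows from $|\rho(x)|=|g(x)|/|x|$, because $g$ is smooth, vanishes at $0$ and satisfies~\eqref{eq:tail}. Finally, symmetrising~\eqref{eq:grad} in $z$ gives
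\[
x\cdot g(x)=\frac{\mu_{n,\alpha}}2\int_{\R^n}\frac{(x\cdot z)\,(\phi(x+z)-\phi(x-z))}{|z|^{n+\alpha+1}}\,dz.
\]
The integrand is non-positive, since $x\cdot z$ has the sign of $|x+z|-|x-z|$, and it is negative near $z=x$. Thus $\rho(x)>0$.
\end{proof}

We fix $c=c(n,\alpha)$ so that $\int\rho\,dx=1$. Then $\rho_t*u\to u$ in $L^1_\loc(\R^n)$ as $t\to0$, for every $u\in L^\infty(\R^n)$.

\subsection{The local mollification estimate}

Let $u\in L^\infty(\R^n)$ have locally finite fractional variation. Choosing $f=\phi_t(\,\cdot-x)$ in~\eqref{eq:def}, and recalling that $\phi$ is even and $g$ is odd, we find
\begin{equation}\label{eq:key}
g_t*u=t^\alpha\,\phi_t*D^\alpha u\qquad\text{on $\R^n$, for all } t>0.
\end{equation}

\begin{proposition}[Local mollification estimate]\label{prop:moll}
If $u\in L^\infty(\R^n)$ has locally finite fractional variation, then
\begin{equation}\label{eq:moll}
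\|u-\rho_\eps*u\|_{L^1(B_R)}\le C\eps^\alpha\,|D^\alpha u|(B_{R+\eps})
\qquad\text{for all } R,\eps>0.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:kernel} gives $\diverg g=-(n\rho+x\cdot\nabla\rho)$, so that $\partial_t\rho_t=\diverg(g_t)$ on $\R^n\setminus\{0\}$. We integrate this identity over $t\in(s,\eps)$, where $0<s<\eps$, and convolve with $u$. Fubini's Theorem applies because $\diverg g\in L^1(\R^n)$, and~\eqref{eq:key} yields
\begin{equation}\label{eq:scales}
\rho_\eps*u-\rho_s*u=\int_s^\eps\diverg(g_t*u)\,dt=\int_s^\eps t^\alpha\diverg(\phi_t*D^\alpha u)\,dt.
\end{equation}
Now $|\diverg(\phi_t*D^\alpha u)|\le|\nabla(\phi_t)|*|D^\alpha u|$, and $\nabla(\phi_t)$ vanishes outside $B_t$ and has $L^1$-norm $C/t$. Hence
\[
\|\rho_\eps*u-\rho_s*u\|_{L^1(B_R)}\le C\,|D^\alpha u|(B_{R+\eps})\int_0^\eps t^{\alpha-1}\,dt,
\]
and it remains to let $s\to0$.
\end{proof}

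\section{Existence and rigidity of blow-ups}\label{sec:existence}

\subsection{The decay estimate}

We isolate the consequence of~\eqref{eq:normal} that we need.

\begin{definition}[Oriented set]
A fractional Caccioppoli set $E$ is \emph{oriented in $B_r(x)$} if there is a unit vector $\nu$ such that
\[
\nu\cdot D^\alpha\chi_E(B_s(x))\ge\tfrac12\,|D^\alpha\chi_E|(B_s(x))
\qquad\text{for all } s\in(0,r].
\]
\end{definition}

If $x\in\redb^\alpha E$, then $E$ is oriented in $B_r(x)$ for all small $r$, with $\nu=\nu^\alpha_E(x)$.

\begin{lemma}[Decay estimate]\label{lem:decay}
If $E$ is oriented in $B_r(x)$, then
\begin{equation}\label{eq:decay}
|D^\alpha\chi_E|(B_{r/2}(x))\le Cr^{n-\alpha}\,|g_r*\chi_E(x)|\le Cr^{n-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$, the set $\{y:\phi_r(x-y)>\tau\}$ is either empty or a ball $B_s(x)$ with $s\le r$. By the layer-cake formula and~\eqref{eq:key},
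\[
\tfrac12\,\phi_r*|D^\alpha\chi_E|(x)\le\nu\cdot(\phi_r*D^\alpha\chi_E)(x)=r^{-\alpha}\,\nu\cdot(g_r*\chi_E)(x).
\]
Since $\phi_r\ge r^{-n}/C$ on $B_{r/2}$ and $|g_r*\chi_E|\le\|g\|_{L^1(\R^n)}$, both inequalities follow.
\end{proof}

\subsection{Proof of the Blow-up Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r_k\to0$ and set $u_k:=\chi_{E_{x,r_k}}$. By~\eqref{eq:scaling}, \eqref{eq:decay} and~\eqref{eq:normal}, for every $R>0$ we have
\begin{equation}\label{eq:bounds}
\limsup_{k\to+\infty}|D^\alpha u_k|(B_R)\le CR^{n-\alpha},
\qquad
\lim_{k\to+\infty}\frac{D^\alpha u_k(B_R)}{|D^\alpha u_k|(B_R)}=\nu.
\end{equation}

\smallskip

\textit{Step~1: proof of~(i)}. Along a subsequence, $u_k$ converges weakly* in $L^\infty(\R^n)$ to some $u$. For fixed $\eps>0$ we have $\rho_\eps\in L^1(\R^n)$, so $\rho_\eps*u_k\to\rho_\eps*u$ pointwise and boundedly, and thus in $L^1(B_R)$. By the triangle inequality, \eqref{eq:moll} and~\eqref{eq:bounds},
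\[
\limsup_{k\to+\infty}\|u_k-u\|_{L^1(B_R)}\le C\eps^\alpha(R+\eps)^{n-\alpha}+\|\rho_\eps*u-u\|_{L^1(B_R)}.
\]
The right-hand side vanishes as $\eps\to0$. Hence $u_k\to u$ in $L^1_\loc(\R^n)$, and so $u$ is a characteristic function.

\smallskip

\textit{Step~2: proof of~(ii)}. Suppose that $u_k\to\chi_F$ in $L^1_\loc(\R^n)$. If $f\in C^\infty_c(\R^n)$, then $\nabla^\alpha f$ is integrable by~\eqref{eq:tail}, so that
\[
\int_{\R^n}f\,dD^\alpha u_k=-\int_{\R^n}u_k\,\nabla^\alpha f\,dy\longrightarrow-\int_F\nabla^\alpha f\,dy.
\]
Together with the first bound in~\eqref{eq:bounds}, this shows that $F$ is a fractional Caccioppoli set and that $D^\alpha u_k\weakto D^\alpha\chi_F$ locally weakly* as measures. Write $D^\alpha u_k=\nu_k|D^\alpha u_k|$ with $|\nu_k|=1$. By~\eqref{eq:bounds}, for every $R>0$,
\[
\int_{B_R}|\nu_k-\nu|^2\,d|D^\alpha u_k|=2\bigl(|D^\alpha u_k|(B_R)-\nu\cdot D^\alpha u_k(B_R)\bigr)\longrightarrow0.
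\]
By the Cauchy--Schwarz inequality, $(\nu_k-\nu)|D^\alpha u_k|\to0$ in total variation on $B_R$, and therefore $\nu\,|D^\alpha u_k|\weakto D^\alpha\chi_F$. So $D^\alpha\chi_F$ is $\nu$ times a non-negative measure, that is, $D^\alpha\chi_F=\nu\,|D^\alpha\chi_F|$. In particular, the quotient in~\eqref{eq:normal} for $F$ equals $\nu$ on every ball centred in $\supp|D^\alpha\chi_F|$.
\end{proof}

\section{Uniqueness of blow-ups}\label{sec:unique}

\subsection{A density gap}

Let $E^0$ and $E^1$ be the sets of points at which $E$ has Lebesgue density $0$ and $1$. We use the weighted density
\[
m_E(x,r):=\int_{E_{x,r}}\frac{dy}{(1+|y|)^{n+\alpha}}.
\]
It is continuous in $x$, it passes to the limit when the sets converge in $L^1_\loc(\R^n)$, and it tends to $0$ as $r\to0$ if $x\in E^0$. By~\eqref{eq:tail}, we have $|g_r*\chi_E(x)|\le Cm_E(x,r)$. Moreover, $\int\nabla^\alpha f\,dx=0$ for $f\in C^\infty_c(\R^n)$ by Fubini's Theorem, so the complement $E^c$ of a fractional Caccioppoli set satisfies $D^\alpha\chi_{E^c}=-D^\alpha\chi_E$.

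The next lemma plays the role of the density estimates for non-local minimal surfaces in~\cite{CRS10}, with orientation in place of minimality.

\begin{lemma}[Density gap]\label{lem:gap}
There is $\delta=\delta(n,\alpha)>0$ such that, whenever $E$ is oriented in $B_r(x)$,
\[
m_E(x,r)<\delta\implies x\in E^0,
\qquad
m_{E^c}(x,r)<\delta\implies x\in E^1.
\]
\end{lemma}

\begin{proof}
Since $E^c$ is oriented in $B_r(x)$ as well, we only prove the first implication. It suffices to find $\theta\in(0,1)$ and $\delta>0$, depending only on $n$ and $\alpha$, such that
\begin{equation}\label{eq:improve}
m_E(x,r)<\delta\implies m_E(x,\theta r)\le\tfrac12\,m_E(x,r).
\end{equation}
Indeed, $E$ is also oriented in $B_{\theta r}(x)$, so iteration gives $m_E(x,\theta^kr)\to0$. As $s^{-n}|E\cap B_s(x)|\le C\theta^{-n}m_E(x,\theta^kr)$ for $\theta^{k+1}r\le s\le\theta^kr$, this implies $x\in E^0$.

By~\eqref{eq:scaling} we may take $x=0$ and $r=1$. Put $m:=m_E(0,1)$ and let $\eps\in(0,\frac14)$. Lemma~\ref{lem:kernel} gives $\rho_\eps(y-z)\le C\eps^{-n}(1+|z|)^{-n-\alpha}$ for $y\in B_{1/4}$ and $z\ne y$. Hence $\rho_\eps*\chi_E\le C\eps^{-n}m\le\frac12$ on $B_{1/4}$, provided that $m<\delta$ and $\delta$ is small in terms of $\eps$. By~\eqref{eq:moll} and~\eqref{eq:decay},
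\[
\tfrac12\,|E\cap B_{1/4}|\le\|\chi_E-\rho_\eps*\chi_E\|_{L^1(B_{1/4})}\le C\eps^\alpha|D^\alpha\chi_E|(B_{1/2})\le C\eps^\alpha m.
\]
Since $1+|z|\le5|z|$ outside $B_{1/4}$, we obtain
\[
m_E(0,\theta)=\int_E\frac{\theta^\alpha\,dz}{(\theta+|z|)^{n+\alpha}}
\le\theta^{-n}|E\cap B_{1/4}|+5^{n+\alpha}\theta^\alpha m
\le C(\theta^{-n}\eps^\alpha+\theta^\alpha)\,m.
\]
Choosing first $\theta$, then $\eps$ and then $\delta$ small, we get~\eqref{eq:improve}.
\end{proof}

\subsection{Sets with constant fractional normal}

The first step of the next proof recovers the product structure found in~\cite[Theorem~1.7]{CS24}.

\begin{proposition}[Constant fractional normal]\label{prop:halfspace}
Let $F$ be a fractional Caccioppoli set with $D^\alpha\chi_F=\nu\lambda$, where $\nu$ is a unit vector and $\lambda$ is a non-negative Radon measure. Then, up to a null set, $F$ is $\varnothing$, $\R^n$ or $\{y:y\cdot\nu>a\}$ for some $a\in\R$.
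\end{proposition}

\begin{proof}
\textit{Step~1: reduction to one variable}. Since $g(x)=-x\rho(x)$ with $\rho$ radial, the Jacobian matrix of $g$ is symmetric. By~\eqref{eq:key}, so is that of $(\phi_t*\lambda)\,\nu$, which means that $\phi_t*\lambda$ is a function of $y\cdot\nu$ only. Let $h\perp\nu$. The right-hand side of~\eqref{eq:scales} for $u=\chi_F$ is then invariant under translation by $h$, so that
\[
v:=(\rho_t*\chi_F)(\,\cdot+h)-\rho_t*\chi_F
\]
does not depend on $t$. Since $|v|\le\|\rho(\,\cdot+h/t)-\rho\|_{L^1(\R^n)}\to0$ as $t\to+\infty$, we have $v=0$. Letting $t\to0$ gives $\chi_F(\,\cdot+h)=\chi_F$ almost everywhere. Thus $F^1=\{y:y\cdot\nu\in M\}$ for some $M\subset\R$, and $F=F^1$ up to a null set.

\smallskip

\textit{Step~2: the set $M$}. As $F$ is oriented in every ball, Lemma~\ref{lem:gap} shows that
\begin{equation}\label{eq:open}
F^1=\{y: m_{F^c}(y,r)<\delta\ \text{for some } r>0\}.
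\end{equation}
Therefore $F^1$ is open, and so is $M$. To conclude, we show that no component of $M$ has a finite right endpoint.

Otherwise, after a translation, $(-\ell,0)\subset M$ for some $\ell>0$, while $0\notin M$. Let $w\ge0$ be a weak* limit in $L^\infty(\R^n)$ of the functions $\chi_{F^c}(r_k\,\cdot)$ for some $r_k\to0$. Then $w=0$ almost everywhere on $\{y\cdot\nu<0\}$. Also, $\int w(y)(1+|y|)^{-n-\alpha}\,dy\ge\delta$ by~\eqref{eq:open}, because $0\notin F^1$. Since $\rho>0$ and $y\rho(y)=-g(y)$ is integrable, \eqref{eq:key} gives
\[
0<\int_{\R^n}(y\cdot\nu)\,\rho(y)\,w(y)\,dy
=\lim_{k\to+\infty}\nu\cdot(g_{r_k}*\chi_{F^c})(0)
=-\lim_{k\to+\infty}r_k^\alpha\,(\phi_{r_k}*\lambda)(0)\le0,
\]
a contradiction.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
If $x\in E^0$ or $x\in E^1$, then $E_{x,r}$ converges to $\varnothing$ or to $\R^n$. In the remaining case, Lemma~\ref{lem:gap} gives $m_E(x,r)\ge\delta$ and $m_{E^c}(x,r)\ge\delta$ for all small $r$. Suppose that $E_{x,r_k}\to F$ in $L^1_\loc(\R^n)$ with $r_k\to0$. For every $s>0$,
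\[
m_F(0,s)=\lim_{k\to+\infty}m_E(x,sr_k)\ge\delta,
\]
and likewise $m_{F^c}(0,s)\ge\delta$. Thus $0\notin F^0\cup F^1$. By Theorem~\ref{th:main}(ii) and Proposition~\ref{prop:halfspace}, the only possibility is $F=\{y:y\cdot\nu^\alpha_E(x)>0\}$. By Theorem~\ref{th:main}(i), the whole family $E_{x,r}$ converges to this half-space.
\end{proof}

\end{document}
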